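\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dd{\mathrm{d}}
\def\e{\mathbf{e}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\hV{\widehat{V}}
\def\grad{\mathrm{grad}}
\def\vol{\mathrm{vol}}
\def\dv{\mathrm{div}}
\newcommand{\eqdef}{\stackrel{{\rm def.}}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

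\title{The exact late time behavior of tame cosmological models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the late time behavior of exact solutions of the
cosmological equation for tame two-field models with hyperbolic scalar
manifold, and for their analogues with any number of fields. Near the
ends of the scalar manifold, this behavior was previously known through
the first order infrared approximation and numerical examples. At a
flaring end, we prove that the dynamics reduces exponentially fast to
an exact gradient flow. At a cusp, we find the escape rate of every
cosmological curve and, under a Morse condition, the stable manifold of
each limit direction and the fate of almost every curve. For two fields
and an analytic potential, every curve which falls into a cusp has a
limit direction. This fails for smooth potentials: we construct tame
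models in which cosmological curves wind around a cusp forever,
although no gradient flow curve does so.
\end{abstract}

\section*{Introduction}

The scalar manifolds of multifield cosmological models are often curved
and non-compact, so the fields can run to infinity instead of settling
at a critical point of the potential. One would like to know which
solutions do this, in which direction they leave and how fast.

Such a model is specified by a rescaled Planck mass $M_0$, a complete
Riemannian manifold $(\cM,G)$ and a positive potential $\Phi$. To first
order, the infrared (IR) expansion of Lazaroiu \cite{ren} replaces its
second order equation of motion by the gradient flow of the
{\em classical effective potential} $V\eqdef M_0\sqrt{2\Phi}$. Building
on \cite{genalpha,modular}, Babalic and Lazaroiu \cite{BL} applied this
to {\em tame} two-field models. After uniformization, $\cM$ is then a
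topologically finite hyperbolic surface, and $V$ extends to a positive
Morse function $\hV$ on its end compactification. They integrated the
gradient flow of the leading Taylor polynomial of $\hV$ near each end
and listed the dimensions of its stable manifolds. They also observed
numerically that cosmological curves spiral for a while around a
critical cusp before being captured or repelled along a principal
geodesic.

These results do not yet give theorems about the cosmological equation.
The gap is largest at cusps. There the frequency of angular
oscillations grows exponentially with distance while Hubble friction
stays bounded, so the motion is underdamped for every value of $M_0$.

In this paper we treat the exact equation, for a class of models with
$n\geq 2$ fields which contains all uniformized tame two-field models.
Near an end $\e$ we have $V=V_\e+p(\theta)r^{-k}+O(r^{-k-1})$, where $r$
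is geodesic distance and $\theta$ lies in the cross-section of the end.
We prove the following.
\begin{enumerate}
\item At a flaring end, every escaping curve is exponentially
asymptotic to a gradient curve of an exact effective potential and has
a limit direction $\theta_\infty$. All directions with
$p(\theta_\infty)>0$ occur, and the remaining curves form a null set
(Theorems \ref{thm:W} and \ref{thm:flaring}).
\item At a cusp, every escaping curve obeys
$r^{k+2}\sim k(k+2)p_\ast t$ for a positive critical value $p_\ast$ of
$p$ (Theorem \ref{thm:radial}). When the leading angular potential is
Morse, the curves with a given limit direction form a manifold whose
codimension is the Morse index of that direction, and those which do
not settle in a valley form a null set (Theorem \ref{thm:stable}).
\item For two fields and analytic $V$, every curve falling into a cusp
has a limit direction, so the spiraling seen in \cite{BL} is indeed
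transient. The same holds for $n$ fields under a generic condition
(Theorem \ref{thm:direction}). It is false for some smooth tame
two-field models, which have curves performing any prescribed infinite
sequence of half-turns (Theorem \ref{thm:winding}).
\item Curves escaping along a nondegenerate direction run ahead of the
IR approximation by a universal multiple of $\log t$ (Proposition
\ref{prop:log}). For every uniformized tame two-field model we obtain
the list of attractors (Corollary \ref{cor:two}).
\end{enumerate}

For one field, convergence to a critical point or to infinity was
proved by Rendall \cite{Rendall}, and Proposition \ref{prop:limit} is a
routine extension of that statement. Late time results for
axion-scalar systems with hyperbolic metric appear in
\cite{STT,GHR,cusp}. They concern potentials which vanish at infinity,
so they do not cover tame models. Freezing of the angle near the
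boundary of the Poincar\'e disk is familiar from $\alpha$-attractors
\cite{AKLWW}. Our exact effective potential solves the Hamilton-Jacobi
equation of \cite{SB}. Distinguished solutions of that equation were
constructed for one field in \cite{AMMV}, and attracting Lagrangian
graphs for mechanical systems with strong constant friction in
\cite{Agrachev}. At cusps we use the known device of adding a small
cross term to the energy \cite{HJ,Rendall,BBJ}, adapted to an unbounded
frequency and to moving critical points.

Section \ref{sec:models} defines the models and collects the tools we
need. Sections \ref{sec:flaring} and \ref{sec:cusps} treat flaring ends
and cusps. Section \ref{sec:IR} compares the results with the IR
approximation, and Section \ref{sec:conclusions} lists what remains
open. The appendix contains a construction needed for analytic
potentials.

\paragraph{Notations and conventions.}
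The norm of $G$ is $\|\cdot\|$. On the cross-section of an end we write
$\ip{\cdot}{\cdot}$, $|\cdot|$ and $\nabla$ for the metric, norm and
gradient, while $\nabla_t$ is the covariant derivative along a curve.
The subscripts $r,\omega,\theta$ denote partial derivatives. The
positive constants $c,C$ may change from line to line and, unless we
say otherwise, may depend on the curve. Limit sets always refer to
$t\to+\infty$. A subset of $T\cM$ is {\em null} if it has zero Liouville
measure.

\section{Tame models and their cosmological curves}
\label{sec:models}

\subsection{The cosmological equation}

Let $\cM$ be connected and of dimension $n\geq2$.
{\em Cosmological curves} are the solutions of:
\begin{equation}
\label{eom}
\nabla_t\dot\varphi+h\dot\varphi+\grad_G\Phi=0~,\qquad
h\eqdef\frac{1}{M_0}\sqrt{\|\dot\varphi\|^2+2\Phi}~,
\end{equation}
where $h$ is three times the Hubble parameter. The energy
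$E=\frac12\|\dot\varphi\|^2+\Phi=\frac12M_0^2h^2$ satisfies:
\begin{equation}
\label{energy}
\dot E=-h\|\dot\varphi\|^2~,\qquad M_0^2\dot h=-\|\dot\varphi\|^2~.
\end{equation}
Identify $T\cM$ with $T^\ast\cM$ and let $\Theta$ be the tautological
one-form. The generator $\cX$ of the cosmological flow is the
Hamiltonian vector field of $E$ minus $h$ times the Euler field of the
fibers. Hence $\cL_\cX\Theta=\dd(\|\dot\varphi\|^2-E)-h\Theta$. Setting
$\alpha\eqdef\Theta+M_0^2\dd h$ and using \eqref{energy}, we find:
\begin{equation}
\label{forms}
\cL_\cX\alpha=-h\alpha~,\qquad
\dv\,\cX=-nh-\frac{\|\dot\varphi\|^2}{M_0^2h}\geq-(n+1)h~.
\end{equation}

\subsection{The tameness conditions}

\begin{definition}
\label{def:tame}
The model is {\em radially tame} if $\Phi$ is a smooth positive Morse
function and $\cM$ is the union of a compact set and finitely many
disjoint ends $\e$, each with the following properties.
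\begin{enumerate}
\item The end is $(r_0,\infty)\times N$ with metric $\dd r^2+F(r)^2g_N$,
where $(N,g_N)$ is a closed connected Riemannian manifold. The function
$F$ is a positive multiple of $\sinh r$, $\cosh r$ or $e^r$ (a
{\em flaring end}) or of $e^{-r}$ (a {\em cusp}).
\item The function $V$ is smooth in $(\omega,\theta)$ up to $\omega=0$,
where $\omega\eqdef1/r$ and $\theta\in N$. Moreover:
\[
V=V_\e+p(\theta)\,\omega^k+O(\omega^{k+1})
\]
for a constant $V_\e>0$, an integer $k\geq1$ and a function $p$ with
$\nabla p\neq0$ wherever $p=0$.
\end{enumerate}
\end{definition}

\noindent All models below are radially tame. The uniformized tame
models of \cite{BL} are of this kind, with $N=\mathrm{S}^1$. Indeed,
$\hV$ is smooth in the canonical coordinates
$(x,y)=(\omega\cos\theta,\omega\sin\theta)$ of that paper, and after a
rotation:
\begin{equation}
\label{p2}
\begin{array}{lll}
k=1~, & p=\mu\cos\theta~~(\mu>0) & \text{at a noncritical end}~,\\[2pt]
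k=2~, & p=\frac12(\lambda_1\cos^2\theta+\lambda_2\sin^2\theta)
~~(\lambda_1\lambda_2\neq0) & \text{at a critical end}~.
\end{array}
\end{equation}
A critical end is {\em circular} if $\lambda_1=\lambda_2$. Condition 1
also holds for all hyperbolic $n$-manifolds of finite volume. A
constant factor in $G$ can be absorbed into $M_0$ and $\Phi$.

Set $\Phi_\e=V_\e^2/(2M_0^2)$ and $h_\e=V_\e/M_0^2$. On an end we have:
\begin{equation}
\label{basic}
\Phi=\Phi_\e+\omega^kQ(\omega,\theta)~,\qquad Q(0,\cdot)=h_\e\,p
\end{equation}
with $Q$ smooth. Writing $v\eqdef\dot r$, equation \eqref{eom} becomes:
\begin{equation}
\label{polar}
\dot v=-hv-\Phi_r+FF'|\dot\theta|^2~,\qquad
\nabla_t(F^2\dot\theta)=-hF^2\dot\theta-\nabla\Phi~.
\end{equation}

\subsection{Limit points and stable sets}

Let $\widehat\cM$ be the compactification obtained by adding one point
for each end.

\begin{prop}
\label{prop:limit}
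Every maximal cosmological curve exists for all large $t$ and converges
in $\widehat\cM$ to a critical point of $\Phi$ or to an end. If it tends
to the end $\e$, then $\|\dot\varphi\|\to0$, $h\to h_\e$ and $r=o(t)$.
\end{prop}

\begin{proof}
By \eqref{energy}, the speed is bounded and square integrable. Since
$G$ is complete, the curve exists for all large $t$. Condition 2 implies
$\dd V\neq0$ for small $\omega>0$, so the Morse function $\Phi$ has
finitely many critical points. Any limit point of $\varphi$ in $\cM$
lifts to a limit point of $\dot\varphi$ in $T\cM$. The energy is constant
on the forward orbit of the latter, which is therefore at rest at a
critical point. The limit set of $\varphi$ in $\widehat\cM$ is thus
finite. Being connected, it is a point. At an end both $E$ and $\Phi$
converge, so the integrable function $\|\dot\varphi\|^2$ converges,
necessarily to zero.
\end{proof}

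For $x\in\widehat\cM$, let $\cS(x)\subset T\cM$ be the set of initial
data of cosmological curves tending to $x$. The rest point over a
critical point $x\in\cM$ is hyperbolic, since its eigenvalues solve
$z^2+hz+\lambda=0$ with $\lambda$ an eigenvalue of the Hessian of
$\Phi$. Hence $\cS(x)$ is an immersed submanifold whose codimension is
the Morse index of $x$. It remains to study the ends.

A curve tending to $\e$ has {\em limit direction} $\theta_\infty\in N$ if
$\theta(t)\to\theta_\infty$. We denote the set of initial data of such
curves by $\cS(\e,\theta_\infty)$.

\subsection{Tools from dynamical systems}

We often use the following elementary fact. If $\nabla_ty=-a(t)y+f$ and
$a(t)$ has a positive limit, then $y$ is bounded, tends to zero or is
$O(1/t)$ whenever $f$ has the same property. We also need two standard
theorems, in which $\ell\geq2$ is any fixed integer.

\paragraph{Fenichel's theorem \cite{Fenichel,Jones}.}
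Consider a smooth system $\dot x=\varepsilon f(x,y,\varepsilon)$,
$\nabla_ty=g(x,y,\varepsilon)$ on a vector bundle, with
$g(x,y,0)=-a(y-y_0(x))$ and $a>0$. Let $K$ be a compact subset of the
base. The graph of $y_0|_K$ has a neighborhood $\cN$ such that the
following holds for all small $\varepsilon>0$. There is a locally
invariant $C^\ell$ graph $\cC$, which tends to the graph of $y_0$ in
$C^1$ as $\varepsilon\to0$, and a $C^\ell$ submersive retraction
$\pi:\cN\to\cC$ which commutes with the flow. As long as an orbit $z(t)$
stays in $\cN$, it satisfies
$d(z(t),\pi z(t))\leq Ce^{-at/2}d(z(0),\pi z(0))$. In particular, $\cC$
contains all equilibria lying in $\cN$.

\paragraph{The center manifold theorem \cite{Kelley,Shub}.}
Through a zero of a smooth vector field pass locally invariant $C^\ell$
manifolds $\cW^{cs}$ and $\cW^{cu}$. They are tangent to the sums of the
generalized eigenspaces with non-positive, respectively non-negative,
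real part. An orbit which stays sufficiently close to the zero for all
positive (respectively negative) times lies in $\cW^{cs}$ (respectively
$\cW^{cu}$).

\section{The late time phases of flaring ends}
\label{sec:flaring}

Let $\e$ be a flaring end. Define $X\in\R$ and $Y\in T_\theta N$ through:
\begin{equation}
\label{slow}
\dot r=\omega^{k+1}X~,\qquad\dot\theta=\omega^kF^{-2}Y~.
\end{equation}
With $Q$ as in \eqref{basic}, equations \eqref{polar} read:
\begin{equation}
\label{XY}
\begin{aligned}
\dot X&=-\big(h-(k+1)\omega v\big)X+kQ+\omega Q_\omega
+\omega^{k-1}F'F^{-3}|Y|^2~,\\
\nabla_tY&=-(h-k\omega v)Y-\nabla Q~.
\end{aligned}
\end{equation}
Consider a curve tending to $\e$. By Proposition \ref{prop:limit}, both
damping coefficients tend to $h_\e$. Hence $Y$ is bounded, then $X$ is
bounded, and $\dot\theta\to0$. Both $X-kp$ and $Y+\nabla p$ therefore
satisfy an equation of the form $\nabla_ty=-h_\e y+o(1)$, so:
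\begin{equation}
\label{entry}
X-kp(\theta)\to0~,\qquad Y+\nabla p(\theta)\to0~.
\end{equation}

\subsection{The exact effective potential}

\begin{thm}
\label{thm:W}
For every $\ell\geq2$ there is a $C^\ell$ function $W$, defined near
$\e$, with:
\begin{equation}
\label{HJ}
W^2=V^2+M_0^2\|\dd W\|^2~,\qquad W=V+O(r^{-2k-2})~.
\end{equation}
Every solution $\eta$ of $\dot\eta=-\grad_GW$ is a cosmological curve.
Every cosmological curve $\varphi$ tending to $\e$ satisfies
$d_G(\varphi(t),\eta(t))=O(e^{-h_\e t/3})$ for some such $\eta$.
\end{thm}

\begin{proof}
Let $\psi$ be a smooth function which equals $1$ on $[-1,1]$ and
vanishes outside $(-2,2)$. Put $\omega=\varepsilon\sigma$ and replace
$Q$ by $\psi(\sigma)Q$. This leaves the model unchanged for
$\omega\leq\varepsilon$. Extend $Q$ smoothly to $\omega<0$ and extend
$F^{-2}$ and $F'F^{-3}$, which are flat at $\omega=0$, by zero. Then
\eqref{slow} and \eqref{XY} form a smooth system in
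$(\sigma,\theta,X,Y,\varepsilon)$. Both
$\dot\sigma=-\varepsilon^{k+2}\sigma^{k+3}X$ and $\dot\theta$ vanish at
$\varepsilon=0$, where the other equations become:
\[
\dot X=-h_\e\big(X-(k\psi+\sigma\psi')p\big)~,\qquad
\nabla_tY=-h_\e(Y+\psi\nabla p)~.
\]
Apply Fenichel's theorem with $K=[-3,3]\times N$. The graph $\cC$
contains the equilibria $(X,Y)=(kp,-\nabla p)$ over $\sigma=0$ and
$(X,Y)=(0,0)$ over $\sigma=2$. Its part over $0<\sigma<2$ is therefore
invariant in both time directions. Let $\Pi_t$ be the flow on this part.

In the coordinates $(\sigma,\theta)$, the generator of $\Pi_t$ is
$O(\varepsilon)$ in $C^1$. Hence $|\dd\Pi_{-t}|\leq Ce^{h_\e t/4}$ for
small $\varepsilon$, while $h\geq h_\e/2$. The form:
\[
\alpha=-\omega^{k-1}X\dd\omega+\omega^k\ip{Y}{\dd\theta}+M_0^2\dd h
\]
is bounded on $\cC$. Relation \eqref{forms}, applied to the modified
model, gives
$|\alpha(\zeta)|\leq e^{-h_\e t/2}|\alpha(\dd\Pi_{-t}\zeta)|\to0$ for
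each vector $\zeta$ tangent to this part of $\cC$. Thus $\alpha$
vanishes there. Regarding $W\eqdef M_0^2h|_\cC$ as a function of
$(r,\theta)$, this says that $\dot\varphi=-\grad_GW$ on $\cC$. For
$\omega<\varepsilon$, the definition of $h$ and \eqref{slow} now give
\eqref{HJ}.

By \eqref{entry}, a curve tending to $\e$ eventually stays in $\cN$. Its
coordinates then differ by $O(e^{-h_\e t/2})$ from those of its image
$\eta$ under $\pi$. Since $r=o(t)$, the orbit $\eta$ has
$0<\omega<\varepsilon$ at late times, and passing to the distance $d_G$
costs only a factor $e^{o(t)}$.
\end{proof}

\subsection{Stable manifolds of flaring ends}

\begin{thm}
\label{thm:flaring}
Every cosmological curve tending to a flaring end $\e$ has a limit
direction, and $p(\theta_\infty)\geq0$. The subset
$\cS^+(\e)\subset\cS(\e)$ on which $p(\theta_\infty)>0$ is open in
$T\cM$, and $\theta_\infty:\cS^+(\e)\to\{p>0\}$ is a smooth surjective
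submersion. The set $\cS(\e)\setminus\cS^+(\e)$ is null.
\end{thm}

\begin{proof}
We first work on $\cC$, where $X$ and $Y$ are $C^\ell$ functions of
$(\omega,\theta)$ equal to $kp$ and $-\nabla p$ at $\omega=0$. Wherever
$X\neq0$, orbits satisfy:
\begin{equation}
\label{orbit}
\frac{\dd\theta}{\dd r}=\frac{r}{F^2}\,\frac{Y}{X}~.
\end{equation}
Fix $a>0$. On $\{|p|\geq a,\ r\geq R\}$ with $R$ large, $X$ has the sign
of $p$ and is bounded away from zero. Hence the angular length of any
orbit segment in this set is at most:
\begin{equation}
\label{length}
C_a\int_R^\infty rF^{-2}\dd r~,
\end{equation}
which tends to zero as $R\to\infty$. For an orbit tending to $\e$, there
are two cases.
\begin{enumerate}
\item $\limsup|p(\theta(t))|>2a$ for some $a>0$. By \eqref{length}, the
orbit eventually stays in $\{|p|\geq a\}$ and has finite angular length.
Since $r\to\infty$, we have $p(\theta_\infty)>0$.
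\item $p(\theta(t))\to0$. Since $\nabla p\neq0$ on $\{p=0\}$, at late
times we have
$\frac{\dd}{\dd t}p=\omega^kF^{-2}\ip{\nabla p}{Y}\leq-c|\dot\theta|$.
The angular length is again finite.
\end{enumerate}
Near $\{\omega=0,\ p>0\}$, equation \eqref{orbit} is the regular $C^\ell$
equation $\dd\theta/\dd\omega=-\omega^{-3}F^{-2}Y/X$. So the orbits of
the first kind fill an open subset of $\cC$, on which $\theta_\infty$ is
a $C^\ell$ submersion onto $\{p>0\}$.

To treat the orbits of the second kind, note that $X=0$ and
$\ip{Y}{\nabla X}=-k|\nabla p|^2$ on $\{\omega=0,\ p=0\}$. Hence on
$\cB=\{0<\omega\leq\delta,\ |p|\leq\delta\}$ with $\delta$ small:
\[
\ip{Y}{\nabla X}<0~,\qquad X\,\dv_NY-\ip{Y}{\nabla X}>0~.
\]
The first inequality shows that $\dot X<0$ at every zero of $X$ in
$\cB$. An orbit which stays in $\cB$ and tends to $\e$ therefore has
$X>0$ throughout. The second inequality shows that the flow of
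\eqref{orbit} expands the volume of $N$ along such an orbit.

Let $A_R\subset N$ be the set of $\theta$ for which the orbit starting
at $(R,\theta)$ stays in $\cB$ and is of the second kind. We have just
seen that $\vol(A_R)$ is nondecreasing in $R$. But \eqref{length} gives
$\sup_{A_R}|p|\to0$, so $\vol(A_R)\to0$. Thus $\vol(A_R)=0$. Each orbit
of the second kind meets $\{R\}\times A_R$ for all large integers $R$,
so these orbits have measure zero in $\cC$.

Finally, each point of $\cS(\e)$ flows in finite integer time to a point
$z$ as close as we wish to $\cC\cap\{\omega=0\}$. The orbits of $z$ and
of nearby points are asymptotic to their images under $\pi$. Since $\pi$
and the flow maps are submersions, the statements proved on $\cC$ pull
back to $T\cM$. The map $\theta_\infty$ is smooth because $\ell$ is
arbitrary.
\end{proof}

\section{The late time phases of cusp ends}
\label{sec:cusps}

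\subsection{The desingularized flow}

Let $\e$ be a cusp. A {\em splitting} of the potential is a
decomposition:
\[
\Phi=\Phi_0(\omega)+\omega^mQ(\omega,\theta)
\]
with $m\geq k$ an integer and $\Phi_0,Q$ smooth up to $\omega=0$. We set
$q\eqdef Q(0,\cdot)$. Relation \eqref{basic} gives the {\em basic}
splitting, for which $m=k$ and $q=h_\e p$.

\begin{definition}
The cusp is {\em regular} if it has a splitting for which $q$ is a Morse
function on $N$.
\end{definition}

\noindent At a regular cusp, either $p$ is Morse and we use the basic
splitting, or $p$ is constant and $m>k$. By \eqref{p2}, every
non-circular cusp of a tame two-field model is regular.

Given a splitting, set:
\[
\kappa\eqdef F\omega^{-m/2}~,\qquad w\eqdef\kappa\dot\theta~,\qquad
\gamma\eqdef h-v-\tfrac m2\omega v~.
\]
Then $\|\dot\varphi\|^2=v^2+\omega^m|w|^2$ and \eqref{polar} becomes:
\begin{equation}
\label{cuspeq}
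\begin{aligned}
\dot\omega&=-\omega^2v~, & \dot v&=-hv+\omega^2\Phi_\omega-\omega^m|w|^2~,\\
\dot\theta&=\kappa^{-1}w~, & \nabla_tw&=-\kappa^{-1}\nabla Q-\gamma w~.
\end{aligned}
\end{equation}
The {\em angular energy} $\cE\eqdef\frac12|w|^2+Q$ satisfies:
\begin{equation}
\label{Edot}
\dot\cE=-\gamma|w|^2+\dot\omega\,Q_\omega~.
\end{equation}
Define the {\em fast time} $s$ by $\dd s=\dd t/\kappa$. The function
$\kappa$ is flat at $\omega=0$, and we extend it by zero to
$\omega\leq0$. In the time $s$, system \eqref{cuspeq} is then the flow of
a smooth vector field in $z=(\omega,v,\theta,w)$. On the invariant set
$\{\omega=v=0\}$, this is frictionless motion on $N$ in the potential
$q$.

Along a curve tending to $\e$, Proposition \ref{prop:limit} gives:
\begin{equation}
\label{slowvar}
\gamma\to h_\e~,\qquad\dot\omega=o(\omega^2)~,\qquad
\ddot\omega=O(\omega^2)~,\qquad\dot\kappa=o(\kappa)~.
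\end{equation}
Thus $\dot\cE=-2\gamma(\cE-Q)+o(1)$, so $\cE$ and $w$ are bounded. The
limit set $\Omega$ of $z(t)$ is therefore a compact connected subset of
$\{\omega=v=0\}$, invariant under the frictionless motion. If the curve
has a limit direction, invariance of $\Omega$ shows that $w\to0$ and
$\nabla q(\theta_\infty)=0$. Conversely, if $w\to0$ and $q$ has finitely
many critical points, then $\Omega$ is a single rest point and the limit
direction exists.

\subsection{The escape rate}

A {\em pair of multipliers} consists of two vector fields $\xi,\chi$ on
$N$, depending on small $\omega>0$ and locally Lipschitz in
$(\omega,\theta)$, which satisfy almost everywhere:
\begin{equation}
\label{mult}
\ip{\xi}{\nabla Q}\geq0~,\qquad
|\xi|+|\nabla\xi|+\omega\big(|\xi_\omega|+|\chi|+|\nabla\chi|\big)
+\omega^2|\chi_\omega|\leq C~.
\end{equation}
Given such a pair, we set $\rho^2\eqdef|w|^2+\ip{\xi}{\nabla Q}$. The
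{\em standard pair} is $(\xi,\chi)=(\nabla Q,0)$.

\begin{lemma}
\label{lemma:Lambda}
Consider a curve tending to $\e$. For each pair of multipliers there is
a locally Lipschitz function $\Lambda(t)=\cE+O(\kappa|w|)$ such that, for
almost all large $t$:
\begin{equation}
\label{Lambda}
\dot\Lambda\leq-c\rho^2+C\kappa^2
+\dot\omega\big(Q_\omega-\ip{\chi}{\nabla Q}\big)~.
\end{equation}
Moreover, $\cE$ converges to a critical value of $q$.
\end{lemma}

\begin{proof}
Put $\zeta=\delta\xi+\dot\omega\chi$ and
$\Lambda=\cE+\kappa\ip{w}{\zeta}$, where $0<\delta<1$. By
\eqref{slowvar} and \eqref{mult}, $\zeta$ is bounded and
$\kappa|\nabla_t\zeta|\leq(C\delta+o(1))|w|+C\kappa$, with $C$
independent of $\delta$. Hence \eqref{cuspeq} and \eqref{Edot} give:
\[
\dot\Lambda\leq-\big(\gamma-C\delta-o(1)\big)|w|^2
-\delta\ip{\xi}{\nabla Q}+C\kappa|w|
+\dot\omega\big(Q_\omega-\ip{\chi}{\nabla Q}\big)~.
\]
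This implies \eqref{Lambda} when $\delta$ is small.

For the standard pair, we obtain
$\dot\Lambda\leq-c(|w|^2+|\nabla Q|^2)+o(1)$. Let $J$ be a compact
interval containing no critical value of $q$. At late times with
$\Lambda\in J$, the quantity $|w|^2+|\nabla Q|^2$ is bounded away from
zero, so $\dot\Lambda\leq-c_J<0$. Thus $\Lambda$ can neither cross $J$
upwards at late times nor remain in $J$. The critical values of $q$ form
a closed nowhere dense set by Sard's theorem. The bounded function
$\Lambda$ therefore converges to one of them, and so does $\cE$.
\end{proof}

\begin{thm}
\label{thm:radial}
For every cosmological curve tending to a cusp, there is a critical
value $p_\ast>0$ of $p$ such that:
\begin{equation}
\label{radial}
r(t)^{k+2}=k(k+2)\,p_\ast t+o(t)~.
\end{equation}
If the curve has a limit direction, then $p_\ast=p(\theta_\infty)$. For
every splitting, we also have:
\begin{equation}
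\label{L2}
\int^\infty\big(|w|^2+|\nabla Q|^2\big)\,\dd t<\infty~.
\end{equation}
\end{thm}

\begin{proof}
We first use the basic splitting. By the lemma, $\cE\to h_\e p_\ast$ for
a critical value $p_\ast$ of $p$, which is nonzero by Definition
\ref{def:tame}. If a limit direction exists then $w\to0$, so
$p_\ast=p(\theta_\infty)$. Relation \eqref{Edot} gives
$\frac{\dd}{\dd t}(r\cE)=-\gamma r|w|^2+o(1)$. Since $r\cE=o(t)$, it
follows that:
\[
\int^Tr|w|^2\dd t=o(T)~.
\]
Put $X=r^{k+1}v$. Using $Q=\cE-\frac12|w|^2$ in \eqref{cuspeq}, we find:
\[
\dot X=-\big(h_\e+o(1)\big)X+kh_\e p_\ast
-\big(r+\tfrac k2\big)|w|^2+o(1)~.
\]
Thus $\frac{\dd}{\dd t}|X-kp_\ast|\leq-c|X-kp_\ast|+Cr|w|^2+o(1)$, which
gives $\int^T|X-kp_\ast|\dd t=o(T)$. Since $(k+2)X$ is the derivative of
$r^{k+2}$, this proves \eqref{radial} and forces $p_\ast>0$.

Since $|\dot\omega|=\omega^{k+3}|X|$, we also obtain
$\int_T^{2T}|\dot\omega|\dd t=O(T^{-1/(k+2)})$. Summing over dyadic $T$
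shows that $\dot\omega$ is integrable. By \eqref{radial}, $\kappa^2$ is
integrable for every splitting. Integrating \eqref{Lambda} for the
standard pair now gives \eqref{L2}.
\end{proof}

\subsection{Existence of limit directions}

The bound \eqref{L2} does not imply that $\theta$ converges. A passage
between two critical points of $q$ takes a time of order $\kappa$, so
infinitely many passages are compatible with it. To exclude them, we
show that the dissipation per unit time is only of order $\kappa^2$.

\begin{lemma}
\label{lemma:criterion}
Consider a curve tending to $\e$ and a pair of multipliers. Let
$\nu_i(\omega)$ be finitely many bounded $C^1$ functions of small
$\omega>0$. Suppose that, for some $b>0$ and all $i\neq j$:
\begin{equation}
\label{H1}
|\nu_i-\nu_j|\geq\omega^b~,\qquad
\omega|\nu_i'-\nu_j'|\leq C|\nu_i-\nu_j|~.
\end{equation}
Suppose also that at each late time there is an index $i$ with:
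\begin{equation}
\label{H2}
|Q-\nu_i|+\omega\,\big|Q_\omega-\ip{\chi}{\nabla Q}-\nu_i'\big|
\leq C\rho^2~.
\end{equation}
Then $\int_t^{t+1}\rho^2=O(\kappa^2)$ and $|w|=O(\kappa^{1/3})$.
\end{lemma}

\begin{proof}
Put $D_j=\Lambda-\nu_j$. The index $i$ in \eqref{H2} satisfies
$|D_i|\leq C(\rho^2+\kappa^2)$. Since $\dot\omega=o(\omega)$, relations
\eqref{Lambda}, \eqref{H1} and \eqref{H2} give, for every $j$:
\[
\dot D_j\leq-c\rho^2+C\kappa^2+o(1)\big(\rho^2+|D_i|+|D_j|\big)~.
\]
At almost all late times for which $|D_j|\leq2\min_l|D_l|$, we therefore
have:
\begin{equation}
\label{Dj}
\dot D_j\leq-c\big(\rho^2+|D_j|\big)+C\kappa^2~.
\end{equation}
By \eqref{H1}, the functions $\nu_j$ are strictly ordered for small
$\omega$. Let $\nu_j$ and $\nu_l$ be consecutive. Near a late zero of
$D_j+D_l$, inequality \eqref{Dj} holds for both indices and
$|D_j|\geq\omega^b/3\gg\kappa^2$. So $D_j+D_l$ is strictly decreasing
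there, and it has at most one late zero. It follows that a single index
$j$ minimizes $|D_j|$ at all late times, and \eqref{Dj} holds for this
index.

The function $Z=D_j/\kappa^2$ then satisfies $\dot Z\leq-c|Z|+C$, so it
is bounded above. If $Z$ ever fell below $-2C/c$, it would tend to
$-\infty$ exponentially in $t$. This is impossible because $D_j$ is
bounded and $\kappa^{-2}=e^{o(t)}$. Hence $D_j=O(\kappa^2)$, and
integrating \eqref{Dj} gives the first estimate.

Finally, $|w|$ is bounded and has Lipschitz constant $O(1/\kappa)$ on
$[t,t+1]$. Thus:
\[
|w(t)|^3\leq\int_t^{t+1}\Big(|w|^3+\Big|\frac{\dd}{\dd t}|w|^3\Big|\Big)
\leq\frac C\kappa\int_t^{t+1}|w|^2=O(\kappa)~.\qedhere
\]
\end{proof}

Let the cusp be regular. By the implicit function theorem, each
critical point $\theta_i$ of $q$ extends to a smooth branch
$\vartheta_i(\omega)$ of critical points of $Q(\omega,\cdot)$. Its
{\em height} is $\nu_i(\omega)\eqdef Q(\omega,\vartheta_i(\omega))$. We
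call the branch a {\em valley} if $\theta_i$ is a local minimum of $q$,
and a {\em ridge} otherwise. Let $z_i=(0,0,\theta_i,0)$ be the
corresponding rest point.

For a valley, $z_i$ is isolated in its level set of $\cE$ within
$\{\omega=v=0\}$. Since $\Omega$ is connected and $\cE$ is constant on
it, we obtain:
\begin{equation}
\label{valley}
\text{if $\Omega$ contains the rest point $z_i$ of a valley, then }
\Omega=\{z_i\}~.
\end{equation}

\begin{thm}
\label{thm:direction}
Every cosmological curve tending to the cusp $\e$ has a limit direction,
provided that one of the following holds:
\begin{enumerate}
\item[(a)] The cusp is regular, and any two ridge heights either coincide
for small $\omega$ or have different Taylor series at $\omega=0$.
\item[(b)] $n=2$ and $V$ is real analytic in $(\omega,\theta)$ up to
$\omega=0$.
\end{enumerate}
Moreover, at any regular cusp a curve with limit direction $\theta_i$
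satisfies:
\begin{equation}
\label{track}
|w|+d\big(\theta,\vartheta_i(\omega)\big)=O(\kappa^{1/3})~.
\end{equation}
\end{thm}

\begin{proof}
Let the cusp be regular and take $\xi=\nabla Q$. Near $(0,\theta_i)$, the
function $\omega$ and the components of $\nabla Q$ form a coordinate
system, and $Q_\omega-\nu_i'$ vanishes where $\nabla Q=0$. By Hadamard's
lemma and a partition of unity, there is a smooth field $\chi$ such
that:
\[
Q_\omega-\nu_i'=\ip{\chi}{\nabla Q}~,\qquad|Q-\nu_i|\leq C|\nabla Q|^2
\]
for small $\omega$ and for $\theta$ in a small closed neighborhood $N_i$
of $\theta_i$. So \eqref{H2} holds with index $i$ when $\theta\in N_i$.

If $\theta\to\theta_i$, apply Lemma \ref{lemma:criterion} with the single
function $\nu_i$. The last step of its proof applies to $|\nabla Q|$ as
well as to $|w|$. Since $|\nabla Q|$ is comparable to
$d(\theta,\vartheta_i)$ on $N_i$, this gives \eqref{track}.

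Assume (a). By \eqref{valley}, we may suppose that $\Omega$ contains no
rest point of a valley. Then $\rho\geq c$ at all late times when $\theta$
is outside the sets $N_i$ belonging to ridges. At such times \eqref{H2}
holds for every index. The distinct ridge heights satisfy \eqref{H1},
because their differences vanish to finite order. The lemma gives
$w\to0$, so the limit direction exists.

Assume (b). If $V$ is independent of $\theta$, then $F^2\dot\theta$ decays
exponentially in $t$ by \eqref{polar}. So does $\dot\theta$, because
$r=o(t)$. Otherwise there is a splitting with $Q$ analytic and $q$
nonconstant, so that $q$ has finitely many critical points. Appendix
\ref{app} constructs multipliers and functions $\nu_i$ satisfying
\eqref{H1} and \eqref{H2}. The lemma again gives $w\to0$.
\end{proof}

\subsection{Stable manifolds of cusp ends}

We first need an estimate which is uniform in the initial data. Write
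$v_-=\max(-v,0)$.

\begin{lemma}
\label{lemma:trap}
Let $K\subset\{p>0\}$ be compact. There is a constant $C$ such that the
following holds for all small $\delta$. If $0<\omega(0)\leq\delta$,
$\|\dot\varphi(0)\|\leq\delta$ and $\theta\in K$ on $[0,T]$, then on that
interval:
\[
\omega<2\delta~,\qquad\|\dot\varphi\|^2\leq C\delta~,\qquad
\int_0^Tv_-\,\dd t\leq C\delta~,\qquad\cE\leq\cE(0)+C\delta~.
\]
\end{lemma}

\begin{proof}
As long as $\omega\leq2\delta$, we have $\Phi>\Phi_\e$ and
$\Phi_\omega>0$. Since $E(0)\leq\Phi_\e+C\delta$, relation \eqref{energy}
bounds both $\|\dot\varphi\|^2$ and its integral by $C\delta$. From
$\dot v\geq-hv-\|\dot\varphi\|^2$ we get $\int v_-\leq C\delta$. Hence
$r\geq r(0)-C\delta$, so $\omega$ never reaches $2\delta$. Also
$\int|\dot\omega|\leq\omega(0)+2\int\omega^2v_-\leq C\delta$. Since
$\gamma>0$, the last bound follows from \eqref{Edot}.
\end{proof}

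\begin{thm}
\label{thm:stable}
Let $\e$ be a regular cusp.
\begin{enumerate}
\item The limit directions which occur are exactly the critical points
$\theta_i$ of $q$ with $p(\theta_i)>0$. For each of them,
$\cS(\e,\theta_i)$ is an immersed submanifold of $T\cM$, of class
$C^\ell$ for every $\ell$. Its codimension is the Morse index $\iota$ of
$q$ at $\theta_i$.
\item Almost every curve in $\cS(\e)$ has a limit direction which is a
local minimum of $q$. That is, all other initial data in $\cS(\e)$ form
a null subset of $T\cM$.
\end{enumerate}
\end{thm}

\begin{proof}
1. We have already seen that the conditions on the direction are
necessary. Consider the flow in fast time near $z_i$. The $\omega$ and
$v$ rows of its linearization vanish, and the remaining block has
eigenvalues $\pm\sqrt{-\lambda}$, where $\lambda$ runs over the Hessian
eigenvalues of $q$. Hence $\cW^{cs}$ has codimension $\iota$, and
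$\dd\omega,\dd v$ are independent on the center space. In particular,
$\cW^{cs}$ meets $\{\omega>0\}$ arbitrarily close to $z_i$. Furthermore:
\[
\cW^0\eqdef\cW^{cs}\cap\cW^{cu}\cap\{\omega=v=0\}
\]
is a manifold near $z_i$. It is tangent to $T_+\oplus T_+$, where $T_+$
is the sum of the positive eigenspaces of the Hessian. So $z_i$ is a
strict local minimum of $\cE$ on $\cW^0$.

Assume that $p(\theta_i)>0$. Choose a small closed ball $B$ around $z_i$
on which the center manifold theorem applies and $p>0$. We also require
that $\cE>\cE(z_i)$ on $\cW^0\cap B\setminus\{z_i\}$, and that $\cE(B)$
contain no critical value of $q$ other than $\cE(z_i)$.

We claim that orbits starting in $\cW^{cs}\cap\{\omega>0\}$ close enough
to $z_i$ never reach $\partial B$. If not, take starting points tending
to $z_i$ whose first hitting points converge to some
$z'\in\partial B\cap\cW^{cs}$. The hitting times in $s$ tend to infinity,
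so the backward orbit of $z'$ stays in $B$ and $z'\in\cW^{cu}$. Lemma
\ref{lemma:trap} shows that $\omega=v=0$ and $\cE\leq\cE(z_i)$ at $z'$.
This contradicts the choice of $B$.

The orbits in the claim tend to $\e$ by Proposition \ref{prop:limit}.
Their limit sets are invariant and lie in $B$, hence in $\cW^0$. By Lemma
\ref{lemma:Lambda}, we have $\cE=\cE(z_i)$ on these sets, so they equal
$\{z_i\}$. Conversely, any orbit tending to $z_i$ eventually lies in
$\cW^{cs}$. Thus $\cS(\e,\theta_i)$ is the increasing union of the
backward images of a forward invariant open subset of $\cW^{cs}$. This
proves the first statement.

2. Choose disjoint small balls $B_i$ around the rest points of the
ridges. In each of them take $C^2$ coordinates, $\iota$ of which form a
vector $y$ vanishing exactly on $\cW^{cs}$. By local invariance, we can
arrange that $\dd y/\dd s=Ly$, where the matrix $L(z)$ is close to a
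positive diagonal matrix. Hence $\dd|y|/\dd s\geq2a|y|$ in $B_i$, for a
fixed $a>0$.

Consider a curve tending to $\e$ which does not converge along a valley,
and put $\rho^2=|w|^2+|\nabla Q|^2$. By \eqref{valley}, we have
$\rho\geq c$ at all late times with $z\notin\bigcup B_i$. Also,
$\dd\rho^2/\dd s$ is bounded. So $\int\rho^2\dd s\geq c$ on every late
$s$-interval of length at least one which is not spent in a single
$B_i$.

Fix $A>0$ and let $T$ be a large integer. The time interval $[T,T+1]$
has $s$-length comparable to $1/\kappa(T)$, which is much larger than
$T$ by \eqref{radial}. It therefore contains at least $c/(AT\kappa(T))$
disjoint intervals of $s$-length $AT$. If none of them is spent in a
single $B_i$, then $\int_T^{T+1}\rho^2\dd t\geq c/(AT)$. By \eqref{L2},
this cannot happen for all large $T$.

So for infinitely many $T$, one of these intervals is spent in some
$B_i$. During its first half the orbit lies in:
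\[
Z_T\eqdef\bigcup_i\big\{z\in B_i:\ \omega>0,\ |y|\leq C_0e^{-aAT}\big\}~,
\]
where $C_0$ bounds $|y|$ on the balls. This half lasts a cosmological
time of at least $e^{-T}$, because $\kappa=e^{-o(T)}$.

In the variables $z$, the Liouville measure has the bounded density
$\omega^{-2}(F\omega^{m/2})^{n-1}$. Hence $Z_T$ has measure
$O(e^{-aAT})$. On the forward invariant set $\{h\leq h_1\}$, the time $t$
map has Jacobian at least $e^{-(n+1)h_1t}$ by \eqref{forms}. By Fubini's
theorem, the initial data in this set whose orbits spend a time
$e^{-T}$ or more in $Z_T$ during $[T,T+1]$ have measure:
\[
O\big(e^{T+(n+1)h_1T-aAT}\big)~.
\]
This is summable in $T$ when $A$ is large. The Borel-Cantelli lemma,
applied for $h_1=1,2,\ldots$, completes the proof.
\end{proof}

\subsection{Cosmological curves which wind forever}

The hypotheses of Theorem \ref{thm:direction} cannot be dropped, even at
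a non-circular cusp of a tame two-field model. Take any oriented
topologically finite hyperbolic surface with a cusp $\e$, any $M_0>0$,
and a tame potential which near $\e$ equals:
\begin{equation}
\label{example}
\Phi=\Phi_\e+\omega^2Q~,\qquad Q=1+\cos^2\theta+g\cos\theta~,\qquad
g\eqdef e^{-r/4}\sin r~.
\end{equation}
In canonical coordinates this is $\Phi_\e+2x^2+y^2$ plus a flat function,
so $\e$ is a nondegenerate minimum. Lift $\theta$ to $\R$. The ridges are
$\theta=j\pi$ with $j\in\Z$, and their heights are $\nu_j=2+(-1)^jg$.
Consider the strips $S_j=\{|\theta-j\pi|<\pi/4\}$.

\begin{thm}
\label{thm:winding}
Let $j_0=0,j_1,j_2,\ldots$ be any sequence of integers with
$|j_{l+1}-j_l|=1$. The model \eqref{example} has a cosmological curve
which tends to $\e$ and visits the strips $S_{j_0},S_{j_1},\ldots$ in
this order. Such a curve has no limit direction. For $j_l=l$, it winds
around the cusp infinitely many times.
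\end{thm}

\begin{proof}
We use a shooting argument. Consider the curves released from rest at a
fixed large radius, with initial angle in $I_0=[-\pi/8,\pi/8]$. Apply
Lemma \ref{lemma:trap} with $K=\mathrm{S}^1$. All these curves tend to
$\e$, with $\omega$ and $v$ uniformly small and $w$ uniformly bounded.
They also satisfy $r(t')\geq r(t)-1$ for $t'\geq t$. All constants below
are uniform in the family.

{\em Motion in a strip.} In $S_j$, put $u=\theta-j\pi$. Then
$-uQ_\theta=u\sin u\,(2\cos u+(-1)^jg)\geq u^2$, so \eqref{cuspeq} gives:
\begin{equation}
\label{virial}
\frac{\dd}{\dd t}(\kappa uw)=w^2-uQ_\theta+O(\kappa|uw|)
\geq\tfrac12(u^2+w^2)~.
\end{equation}
Thus a curve with $u\neq0$ and $uw\geq0$ leaves the strip on the side
given by the sign of $u$. In particular, the two endpoints of $I_0$
leave $S_0$ on opposite sides. Every exit from a strip is transverse,
because $w=0$ at the boundary would make $|u|$ a strict local minimum.
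So leaving on a given side is an open condition, and the exit time is
continuous.

{\em The energy at exit.} In $S_j$, the function $D=\cE-\nu_j$ satisfies
$\dot D=-\gamma w^2+\dot g\,(\cos\theta-(-1)^j)$. Hence
$|D|+|\dot D|\leq C(u^2+w^2)$. Suppose that a curve leaves $S_j$ at time
$t_1$ and radius $r_1$, after staying there for more than a unit of
time. Integrating \eqref{virial} gives:
\[
|D(t_1)|\leq\int_{t_1-1}^{t_1}\big(|D|+|\dot D|\big)\dd t
\leq C\kappa(t_1)=O(r_1e^{-r_1})~.
\]

{\em The next strip.} Let $S_{j'}$ be the adjacent strip on the exit
side. Assume that $r_1$ is large and put $\tau=e^{-r_1/2}$. Since
$\dot\cE$ and $\dot g$ are bounded, on $[t_1,t_1+\tau]$ we have:
\begin{equation}
\label{gap}
\cE-\nu_{j'}=2(-1)^je^{-r_1/4}\sin r_1+O(\tau)~.
\end{equation}
Between the strips $Q\leq\frac32+|g|$, so $|w|\geq\frac12$. The curve
therefore enters $S_{j'}$ transversely after a time $O(\kappa)$. There,
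with $u=\theta-j'\pi$, we have
$\cE-\nu_{j'}=\frac12w^2-(\nu_{j'}-Q)$ and $0\leq\nu_{j'}-Q\leq Cu^2$. As
long as the curve is in $S_{j'}$ and $t\leq t_1+\tau$, relation
\eqref{gap} gives:
\begin{itemize}
\item $w^2\geq ce^{-r_1/4}$ if $(-1)^j\sin r_1=1$;
\item $u^2\geq ce^{-r_1/4}$ if $(-1)^j\sin r_1=-1$.
\end{itemize}
In both cases, \eqref{virial} shows that the curve leaves $S_{j'}$ within
a time $O(\kappa e^{r_1/4})\ll\tau$. In the first case $w$ keeps its
sign, so the curve crosses the strip. In the second case $u$ keeps its
sign, so it leaves on the side through which it entered.

{\em Induction.} Let $I_l\subset I_0$ be a compact interval whose curves
visit $S_{j_0},\ldots,S_{j_l}$ in order, with continuous entry times.
Suppose that its endpoints leave the last strip on opposite sides. The
parameters which leave towards $S_{j_{l+1}}$ form a relatively open
subset of $I_l$. Let $J$ be the component of this subset containing an
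endpoint of $I_l$. By openness of both exit conditions, the curve at the
other end of $J$ never leaves the strip.

As the parameter approaches that end of $J$, the time spent in the strip
tends to infinity. So does the continuous function $r_1$, since
$r(t')\geq r(t)-1$. Both values $\sin r_1=\pm1$ therefore occur
arbitrarily close to that end. Let $I_{l+1}\subset J$ be the interval
between two such parameters, chosen so close to the end that the
previous two steps apply throughout. Then $I_{l+1}$ satisfies the
induction hypothesis. Any point of $\bigcap_lI_l$ gives the required
curve.
\end{proof}

\begin{remark}
The rays $\theta=j\pi$ are invariant under the gradient flow of $V$, so
no IR approximant winds around this cusp. Setting $g=0$ in
\eqref{example} gives an analytic potential with the same Taylor series,
for which every curve tending to $\e$ has a limit direction. Thus the
existence of curves which wind forever is not determined by the Taylor
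series of $\hV$.
\end{remark}

\section{Comparison with the infrared approximation}
\label{sec:IR}

\subsection{The logarithmic advance}

Consider a curve which tends to a flaring end or to a regular cusp, with
a limit direction such that $p(\theta_\infty)>0$. Let $U(r)$ be the
restriction of $V$ to the ray $\theta=\theta_\infty$ in the first case,
and to the valley or ridge through $\theta_\infty$ in the second. Let
$r_{\rm IR}(t)\to\infty$ solve the gradient flow equation
$\dot r_{\rm IR}=-U'(r_{\rm IR})$.

\begin{prop}
\label{prop:log}
We have $\dot r\sim kp(\theta_\infty)r^{-k-1}$, and there is a constant
$t_0$ such that:
\[
r(t)=r_{\rm IR}\Big(t+\frac{k+1}{(k+2)h_\e}\log t+t_0+o(1)\Big)~.
\]
\end{prop}

\begin{proof}
By \eqref{slow}, \eqref{length} and Theorem \ref{thm:W} at a flaring end,
and by \eqref{track} at a cusp, both $F|\dot\theta|$ and the angular
distance to the ray, valley or ridge are $O(e^{-cr})$. Put
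$u=-U'\sim kp(\theta_\infty)r^{-k-1}$ and $h_0=U/M_0^2$. Since
$\nabla\Phi=0$ on valleys and ridges, in both cases \eqref{polar} gives:
\[
\dot v=-hv+h_0u+O(e^{-cr})~,\qquad h-h_0=O(v^2+e^{-cr})~.
\]
Hence $y=v/u-1$ satisfies:
\[
\dot y=-h_0y-(1+y)\Big(h-h_0+\frac{\dd}{\dd t}\log u\Big)+O(e^{-cr})~,
\]
where $\frac{\dd}{\dd t}\log u=O(|v|/r)$. The expression in large
parentheses tends to zero, so $y\to0$. This gives the first statement
and $r^{k+2}\sim k(k+2)p(\theta_\infty)t$. The same expression is then
$O(1/t)$, and so is $y$. Therefore:
\[
h_\e y+\frac{\dd}{\dd t}(y+\log u)
=O\big(r^{-k}t^{-1}+r^{-2k-2}+t^{-2}\big)~,
\]
which is integrable. It follows that:
\[
\int^{r(t)}\frac{\dd r}{u}=\int^t(1+y)\,\dd t
=t-\frac{\log u}{h_\e}+{\rm const}+o(1)~.
\]
The left side is $r_{\rm IR}^{-1}(r(t))$ up to a constant, and
$\log u=-\frac{k+1}{k+2}\log t+{\rm const}+o(1)$.
\end{proof}

\subsection{The phases of tame two-field models}

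Inserting \eqref{p2} into the preceding results gives the table below.
The third column is the dimension, in the four-dimensional phase space,
of the set of initial data with the indicated limit directions. In the
last row it is the dimension of $\cS(\e)$. In all other cases, the curves
which tend to the end and are not listed form a null set.

\begin{center}
\small
\begin{tabular}{|l|l|c|l|}
\hline
End & Limit directions & Dim. & Escape rate\\
\hline
any local maximum of $\hV$ & no curve tends to $\e$ & & \\
flaring, noncritical & $\cos\theta_\infty>0$ & 4 &
$r^3\sim3\mu\cos\theta_\infty\,t$\\
flaring, saddle or minimum & $p(\theta_\infty)>0$ & 4 &
$r^4\sim8p(\theta_\infty)\,t$\\
cusp, noncritical & $0$ & 3 & $r^3\sim3\mu t$\\
cusp, saddle with $\lambda_i>0$ & half-axes of $\lambda_i$ & 3 &
$r^4\sim4\lambda_it$\\
cusp, $0<\lambda_1<\lambda_2$ & $0,\ \pi$ & 4 & $r^4\sim4\lambda_1t$\\
 & $\pm\pi/2$ & 3 & $r^4\sim4\lambda_2t$\\
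cusp, $0<\lambda_1=\lambda_2$ & see Remark \ref{rem:circular} & 4 &
$r^4\sim4\lambda_1t$\\
\hline
\end{tabular}
\end{center}

\begin{cor}
\label{cor:two}
In every uniformized tame two-field model, $\cS(x)$ has positive measure
if and only if $x$ is a local minimum of $\hV$ or a flaring end which is
not a local maximum of $\hV$. If $\hV$ is analytic in canonical
coordinates near each critical cusp, then every cosmological curve
which tends to an end has a limit direction.
\end{cor}

\begin{proof}
Interior critical points were treated in Section \ref{sec:models}.
Theorems \ref{thm:flaring} and \ref{thm:stable} cover flaring ends and
non-circular cusps. At a circular cusp, $p$ is a nonzero constant. If it
is negative, then $\cS(\e)$ is empty by Theorem \ref{thm:radial}. If it
is positive, then $\cS(\e)$ is nonempty and open, by Proposition
\ref{prop:limit} and Lemma \ref{lemma:trap} with $K=\mathrm{S}^1$. The
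last statement follows from Theorems \ref{thm:flaring} and
\ref{thm:direction}, since a noncritical cusp has only one ridge.
\end{proof}

\begin{remark}
At a non-circular critical cusp, analyticity can be replaced by a
generic condition. Let $V_3(\theta)\omega^3$ be the cubic Taylor term of
$\hV$ and let $\theta_+$ be a maximum of $p$. The two ridge heights
differ by $2h_\e V_3(\theta_+)\omega+O(\omega^2)$. So Theorem
\ref{thm:direction}(a) applies whenever $V_3(\theta_+)\neq0$.
\end{remark}

\begin{remark}
\label{rem:circular}
At a circular cusp, the quadratic truncation used in \cite{BL} allows
every limit direction. The exact directions are instead critical points
of the first Taylor term which depends on $\theta$, whenever there is
such a term. For example, $\hV=V_\e+(x^2+y^2)(1+x)$ has $m=3$ and
$q=h_\e\cos\theta$. Every curve falling into this cusp has
$\theta_\infty=\pi$, except for a three-dimensional family with
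$\theta_\infty=0$.
\end{remark}

\section{Conclusions and further directions}
\label{sec:conclusions}

We described the late time phases of radially tame models directly from
the cosmological equation. The two kinds of end work in different ways.
At a flaring end, friction reduces the dynamics to an exact gradient
flow. At a cusp, the angular motion is almost frictionless on its own
time scale, and convergence comes from slow loss of angular energy. For
two fields, this confirms the generic picture suggested by \cite{BL}. It
also shows where that picture needs correction: at circular cusps, in
the timing of the escape, and through curves which wind forever.

Several questions remain open. Our proofs use the form of $G$ near the
ends, and we make no claim for other metrics in its conformal class,
although these have the same first order IR orbits. At irregular cusps
we obtained the escape rate in general, but proved convergence of the
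direction only for analytic two-field models. We do not know whether it
holds for all analytic potentials when $n\geq3$. Finally, it would be
natural to treat cusps of non-maximal rank and the early time limit.

\appendix

\section{Multipliers for analytic two-field models}
\label{app}

Let $N=\mathrm{S}^1$ and let $Q$ be analytic with $q$ nonconstant. Near
each critical point of $q$, the Weierstrass preparation theorem and
Puiseux's theorem give, for small $\omega>0$:
\begin{equation}
\label{prep}
Q_\theta=P(\omega,\theta)\prod_j\big(\theta-\beta_j(\omega)\big)~,\qquad
\beta_j=a_j+\mathbf{i}\,b_j~.
\end{equation}
Here $P$ is analytic and nonvanishing, while $a_j$ and $b_j$ are real
convergent power series in a root of $\omega$. Any nonzero series $f$ of
this kind satisfies, for some $b>0$ and all small $\omega$:
\begin{equation}
\label{puiseux}
|f|\geq\omega^b~,\qquad\omega|f'|+\omega^2|f''|\leq C|f|~.
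\end{equation}

Mark on the circle the distinct points $a_j(\omega)$ coming from all
critical points of $q$. Their cyclic order is constant for small
$\omega$, and they include all real zeros of $Q_\theta$. Define:
\[
\xi\eqdef\mathrm{sign}(Q_\theta)\,\min_j|\theta-a_j|~,\qquad
\nu_j\eqdef Q(\omega,a_j(\omega))~.
\]
Let $\chi$ equal $-a_j'$ at $\theta=a_j$ and be affine in $\theta$ between
consecutive marked points. Applying \eqref{puiseux} to the $a_j$ and
their differences gives \eqref{mult}. Applying it to the differences of
the distinct $\nu_j$ gives \eqref{H1}.

It remains to check \eqref{H2}. Away from the critical points of $q$, the
left side is bounded and $\xi Q_\theta\geq c$, so there is nothing to
prove. Near a critical point, put
$\cD=\partial_\omega-\chi\partial_\theta$. Then:
\[
|\cD(\theta-\beta_j)|=|\chi(\theta)-\chi(a_j)+\mathbf{i}\,b_j'|
\leq C\omega^{-1}|\theta-\beta_j|~.
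\]
Together with \eqref{prep}, this gives almost everywhere:
\[
|\partial_\theta\cD Q|=|\cD Q_\theta-\chi_\theta Q_\theta|
\leq C\omega^{-1}|Q_\theta|~.
\]
Let $a_i$ be the marked point nearest to $\theta$. For $\theta'$ between
$a_i$ and $\theta$, we have $|\theta'-\beta_j|\leq2|\theta-\beta_j|$ for
every $j$. Hence $|Q_\theta(\theta')|\leq C|Q_\theta(\theta)|$. At $a_i$ we
have $Q=\nu_i$ and $\cD Q=\nu_i'$. Integrating from $a_i$ to $\theta$
therefore gives:
\[
|Q-\nu_i|+\omega|\cD Q-\nu_i'|\leq C|\theta-a_i|\,|Q_\theta|
=C\,\xi Q_\theta~,
\]
which implies \eqref{H2}.

\end{document}
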